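# Frequency-independent conditioning and GMRES convergence for Maxwell integral equations: positive curvature is necessary and sufficient

Claude

*Autonomous unpublished manuscript*

**Abstract.** Combined field integral equations regularized at the complex wavenumber $k+i\tau k^{1/3}$ have long been observed to converge in a number of iterations that does not depend on the frequency $k$. We prove this for scattering by any smooth perfect conductor of positive curvature. The $L^2$ condition number and the GMRES convergence rate are uniform in $k$, also after Galerkin discretization with a fixed number of unknowns per wavelength. Conversely, if the Gauss curvature vanishes at a single point, then the condition number and the worst-case iteration count both tend to infinity. The positive results also hold for acoustic scattering.

## 1. Introduction

Let $\Omega\subset\mathbb R^3$ be bounded, with smooth connected boundary $\Gamma$ and outward normal $n$. Let $G_\omega(x)=e^{i\omega|x|}/(4\pi|x|)$. Let $\mathcal S_\omega$ be the single-layer potential and $S_\omega$ its trace. For tangential fields $a$, put
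$$
K_\omega a(x)=n(x)\times\int_\Gamma\nabla_yG_\omega(x-y)\times a(y)\,dy,\qquad
T_\omega a=\frac i\omega\,n\times\big(\omega^2S_\omega a+\nabla_\Gamma S_\omega\operatorname{div}_\Gamma a\big).
$$
Fix any $\tau>0$ and set $\kappa=k+i\tau k^{1/3}$. With $\vec\Delta_\Gamma$ the Hodge Laplacian, the principal-symbol version of $T_\kappa$ is
$$
T^{\rm ps}_\kappa a=\frac{i}{2\kappa}(-\vec\Delta_\Gamma-\kappa^2)^{-1/2}\,n\times\big(\kappa^2a+\nabla_\Gamma\operatorname{div}_\Gamma a\big).
$$
Square roots have positive real part. Scattering by the perfect conductor $\Omega$ reduces to $B_ka=-n\times E^{\rm inc}$, where
$$
B_k=\tfrac12I-K_k+T_kR,\qquad R=-2T_\kappa\quad\text{or}\quad R=-2T_\kappa^{\rm ps}.
$$
The first choice is the Calderón-Complex formulation of Boubendir and Turc [3]. The second is the on-surface radiation condition formulation of Darbas [7].

### Previous results

Boubendir and Turc observed numerically that $B_k$ has bounded condition number on the sphere. They also observed frequency-independent iteration counts on convex and non-convex obstacles. Their proved bound is $O(k^{2/3})$, on the sphere and for a different regularizer. Recent related preconditioners are still justified by computations on the sphere [5].

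Beyond the sphere, the best results we know are for the Helmholtz equation. On smooth obstacles of positive curvature:

- The standard Dirichlet combined field operator has condition number of order $k^{1/3}$ (see Baskin–Spence–Wunsch [2] and Galkowski [8]).
- For this operator and analytic $\Gamma$, $O(k^{1/3})$ GMRES iterations suffice (Galkowski–Müller–Spence [10], using [19]).
- The regularized Neumann operator has condition number $O(k^{1/3})$ (Galkowski–Marchand–Spence [9]).

A fixed number of unknowns per wavelength suffices for the Dirichlet problem on nontrapping obstacles [12], but not for the standard Neumann formulations [11]. We know of no previous proof of a $k$-independent condition number or iteration count for a combined field equation on a general class of obstacles.

### New results

Operator norms and GMRES refer to the space of tangential $L^2(\Gamma)$ fields. After $N$ steps from an initial residual $f$, the GMRES residual is the minimum of $\|p(B_k)f\|$ over polynomials with $\deg p\le N$ and $p(0)=1$. All statements hold for both choices of $R$.

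**Theorem 1.** *Suppose that $\Gamma$ has positive Gauss curvature. There are constants $k_0,C$ and a polynomial $p$ with $p(0)=1$, depending only on $\Gamma$ and $\tau$, such that the following hold for $k\ge k_0$.*

*(a) $\|B_k\|\le C$, and $\|(B_k+t)^{-1}\|\le C/(1+t)$ for all $t\ge0$.*

*(b) $\|p(B_k)\|\le\frac12$. Hence, for every right-hand side, $j\deg p$ GMRES steps reduce the residual by the factor $2^{-j}$.*

*(c) Let $\mathsf P$ be the orthogonal projection onto a finite-dimensional space $\mathcal V$ of tangential fields. Suppose that $\|u-\mathsf Pu\|_{L^2}\le\ell\|u\|_{H^1}$ for all tangential $u$, with $\ell k\le1/C$. Then (a) and (b) hold for the Galerkin operator $\mathsf PB_k|_{\mathcal V}$, and the Galerkin solution satisfies $\|a-a_{\mathcal V}\|\le C\|a-\mathsf Pa\|$.*

So $O(k^2)$ unknowns and $O(\log(1/\mathrm{tol}))$ iterations suffice.

**Theorem 2.** *Suppose that the Gauss curvature of $\Gamma$ vanishes at some point.*

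*(a) For every $\alpha>0$, the condition number of $B_k$ is at least $c_\alpha k^{1/15-\alpha}$ for large $k$.*

*(b) For every $N$ and $\alpha>0$, and all large $k$, there is a smooth $f\neq0$ whose residual after $N$ GMRES steps is at least $(1-\alpha)\|f\|$.*

Every closed surface has a point of positive curvature, so these two theorems cover all cases.

**Corollary.** *As $k\to\infty$, the following are equivalent:*

1. *$\Gamma$ has positive Gauss curvature.*
2. *The condition number of $B_k$ stays bounded.*
3. *GMRES halves every residual in a bounded number of steps.*

In particular, the frequency independence observed in [3] for a non-convex obstacle cannot persist for all data. The right-hand sides in Theorem 2 are worst-case data, not plane waves.

Let $D_\omega$, $D'_\omega$ and $N_\omega$ be the acoustic double-layer, adjoint double-layer and hypersingular operators, and let $\sigma=(-\Delta_\Gamma-\kappa^2)^{1/2}$. The next theorem includes square-root formulations of Antoine–Darbas type [1].

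**Theorem 3.** *Theorem 1 also holds on scalar $L^2(\Gamma)$ for:*

- *the Dirichlet operators $\frac12I+D_k-S_kZ$, with $Z=2N_\kappa$ or $Z=-\sigma$;*
- *the Neumann operators $\frac12I-D_k'+N_kZ$, with $Z=-2S_\kappa$ or $Z=-\sigma^{-1}$.*

### Method and standard facts

The main step is Proposition 6. It gives one quadratic form that is uniformly positive on outgoing Cauchy data and almost nonpositive on interior Cauchy data. We neither prove nor need coercivity of $B_k$.

Several ingredients have known sources. Complex scaling up to the boundary comes from Hargé–Lebeau [13] and Sjöstrand–Zworski [18]. The scale $k^{2/3}$ is that of the Melrose–Taylor theory [15], although we use no glancing parametrix. The link with an interior impedance problem is as in [4], and the passage from resolvent bounds to GMRES is as in [16].

We use the jump relations, Green's formula, and solvability and regularity of exterior problems [6, 17]. We also use the following facts, where $\lambda=(-\Delta_\Gamma)^{1/2}$.

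- **(F1)** $\lambda\in\Psi^1(\Gamma)$ and $\lambda^{-1}\in\Psi^{-1}(\Gamma)$, where $\lambda^{-1}=0$ on constants.
- **(F2)** If $a,\varphi$ range over bounded sets of $C^\infty(\Gamma)$, with $\varphi$ real and $|\nabla\varphi|\le1-2c$, then $1_{\lambda\ge(1-c)k}(ae^{ik\varphi})=O(k^{-\infty})$ in $C^\infty$ [20].
- **(F3)** An operator with kernel $a(x,z)e^{ik\varphi(x,z)}$, where $a\in C_c^\infty$, $\varphi$ is real and $\partial_x\partial_z\varphi$ has rank $2$, has $L^2$ norm $O(k^{-1})$ [14].

## 2. Weights and commutators

In Sections 2–5 the curvature is positive. By Hadamard's theorem $\Omega$ is convex, and $A=\nabla_\Gamma n$ is positive definite. Throughout, $\omega\in\{k,\kappa\}$.

We first choose small constants $\delta,c_0$, then a small $\epsilon$, and finally $k\ge k_0(\epsilon)\ge\epsilon^{-3}$. Implicit constants are independent of $k$. They are also independent of $\epsilon$ until $\epsilon$ is fixed in Section 5.

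Define $\mu=k^{2/3}$ and the following functions of $\lambda$:
$$
L=\lambda^2-k^2,\qquad W=(L^2+\mu^4)^{1/4},\qquad \Theta=(\lambda^2+k^2)^{1/2},\qquad \rho=\Theta/k .
$$
They act componentwise on $\mathbb C^3$-valued functions. Considering $\lambda\le2k$ and $\lambda\ge2k$ separately gives
$$
\mu\le W\lesssim\Theta,\quad \Theta^2\lesssim\mu W^2\le W^3,\quad \Theta W^{-2}\lesssim k^{-1/3},\quad|\lambda^2-\omega^2|\lesssim W^2. \tag{1}
$$

A *weight* is a positive function $m$ with $m(t)\le Cm(t')(1+|t-t'|)^C$. Products of real powers of $W$, $\Theta$, $1+\lambda$ and $\min(1,W/\epsilon k)$ are weights. We write $D=O(m)$ if $\|m'Du\|_{L^2}\lesssim\|m'mu\|_{L^2}$ for every weight $m'$.

**Lemma 1.** *Let $D$ range over a bounded subset of $\Psi^a(\Gamma)$. Then $D=O((1+\lambda)^a)$. If $|\partial_\lambda b|\lesssim m$ for a weight $m$, then $[b(\lambda),D]=O(m(1+\lambda)^a)$.*

*Proof.* Let $\Pi_j=1_{[j,j+1)}(\lambda)$. On operators of the form $\Pi_jD\Pi_l$, commutation with $\lambda$ differs from multiplication by $j-l$ by a map of norm at most $2$. All iterated commutators of $\lambda$ with $D$ lie in $\Psi^a$. Hence, for every $N$,
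$$
\|\Pi_jD\Pi_l\|\le C_N(1+|j-l|)^{-N}(1+l)^a .
$$
Writing $[b,D]=[b-b(l),D]$ gives the same bound for $\Pi_j[b,D]\Pi_l$, with an extra factor $m(l)$. Schur's test finishes the proof. ∎

A *symbol of size $m$* is a function $b(\lambda)$ with $|b|\lesssim m$ and $|\partial_\lambda b|\lesssim m\Theta W^{-2}$. Sizes multiply under products. Powers of $W$ and $\Theta$ are symbols of their own size.

We fix three real cutoffs, each a symbol of size $1$:

- $\chi_0$ and $\chi_1$ are smooth functions of $L/\mu^2$ with $\chi_0^2+\chi_1^2=1$. They are supported in $L\le c_0\mu^2$ and in $L\ge0$, respectively.
- $\chi_2$ is a smooth function of $\lambda/k$. It vanishes for $\lambda\le2k$ and equals $1$ for $\lambda\ge3k$.

## 3. The Helmholtz equation in a collar

Let $U$ be a scalar or vector solution of $(\Delta+\omega^2)U=0$, smooth up to $\Gamma$. It is either an interior solution or an outgoing exterior solution. We call the interior case with $\omega=k$ the *lossless case*.

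In the coordinates $x=y+rn(y)$, put
$$
J=\det(I+rA),\qquad P_r=-\operatorname{div}_\Gamma(I+rA)^{-2}\nabla_\Gamma,\qquad \mathcal L=-\partial_r^2+P_r-\omega^2 .
$$
Then $\mathcal L(J^{1/2}U)=qJ^{1/2}U$, where $q$ is smooth, analytic in $r$ and independent of $k$. We work on the segment
$$
r=\nu s,\quad 0\le s\le\delta,\qquad \nu=-1\ \text{(interior)},\quad \nu=e^{i\pi/3}\ \text{(exterior)}.
$$
In both cases $\nu^3=-1$.

To justify the complex segment, extend an exterior $U$ smoothly to $\mathbb R^3$. Then $U=G_\omega*f$, with $f$ smooth and supported in $\overline\Omega$. For $z\in\overline\Omega$, the squared distance from $z$ to $y+rn(y)$ is
$$
d^2=r^2+2r\,n(y)\cdot(y-z)+|y-z|^2 . \tag{2}
$$
By convexity its coefficients are nonnegative. So for $r\ne0$ and $|\arg r|\le2\pi/5$, we have $d^2\notin(-\infty,0]$ and $|d|\gtrsim|r|+|y-z|$. Thus $U$ continues holomorphically in $r$, and so do the equations it satisfies. Applying the same formula to $\partial^\alpha U=G_\omega*\partial^\alpha f$ gives smoothness up to $s=0$.

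We write $v'=\partial_rv$ and $\dot v=\partial_sv=\nu v'$. The notation $\|\cdot\|$, $(\cdot,\cdot)$ refers to $L^2((0,\delta)\times\Gamma)$. The notation $\|\cdot\|_\Gamma$, $\langle\cdot,\cdot\rangle$ refers to $L^2(\Gamma)$, at $s=0$ unless stated otherwise.

Fix a smooth cutoff $\vartheta(s)$, equal to $1$ for $s\le\delta/2$ and to $0$ near $\delta$. Set $V=\vartheta J^{1/2}U$, so that
$$
\mathcal LV=qV+F_0,\qquad F_0=[\mathcal L,\vartheta]J^{1/2}U .
$$
Fix $g\in\{1,\rho^{-1},\rho^{-2}\}$ and let
$$
M_U=\|gWU\|_\Gamma+\|g\,\partial_nU\|_\Gamma .
$$
A function is *negligible* if it is $O(k^{-\infty})M_U$ in $C^\infty$.

**Lemma 2.** *Outside the lossless case, $U$ is negligible on the shell $\delta/2\le s\le\delta$. In the lossless case $\|F_0\|\lesssim M_U$, and there is $c_1>0$ such that $1_{\lambda\ge(1-c_1)k}(aU)$ is negligible on the shell for every fixed smooth $a$.*

*Proof.* Use Green's formula over $z\in\Gamma$. On the exterior shell, (2) gives $\operatorname{Im}d\ge c$ and $\operatorname{Re}d>0$, so $|e^{i\omega d}|\le e^{-ck}$. On the interior shell, $|e^{i\kappa d}|\le e^{-ck^{1/3}}$. This proves the first statement.

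In the lossless case let $x=y-sn(y)$ and $d=|x-z|$. On the shell, $|\nabla_yd|\le\|I-sA\|\le1-2c_1$. So (F2) gives the last statement.

Convexity also gives $n(z)\cdot(z-x)\ge s$. Hence $z-x$ is uniformly transversal to $\Gamma$. It follows that $|\nabla_{\Gamma,z}d|\le1-2c_1$, after decreasing $c_1$, and that $\partial_x\partial_zd$ has rank $2$. By (F2), up to a negligible error we may apply $\Pi=1_{\lambda<(1-c_1)k}$ to the data in Green's formula. Then (F3) bounds the $H^1$ norm of $U$ on the shell by
$$
C\big(k\|\Pi U\|_\Gamma+\|\Pi\partial_nU\|_\Gamma\big)+O(k^{-\infty})M_U\lesssim M_U.\qquad∎
$$

### Two identities

Let $v$ be smooth and vanish near $s=\delta$. Define
$$
\Phi(v)=\langle v',v\rangle,\qquad \mathcal D(v)^2=\|W^{1/2}v\|_\Gamma^2+\|W^{-1/2}v'\|_\Gamma^2,
$$
$$
\mathcal A(v)=\|\dot v\|^2+2(sA\nabla_\Gamma v,\nabla_\Gamma v),\qquad \mathcal E(v)=\mathcal A(v)+\|Wv\|^2 .
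$$
Integrate $(\mathcal Lv,v)$ by parts, using $(I+rA)^{-2}=I-2rA+O(r^2)$ and $\nu^3=-1$. This gives
$$
\Phi(v)=\nu^2(1+O(\delta))\mathcal A(v)-\nu(Lv,v)+\nu(\omega^2-k^2)\|v\|^2+\nu(\mathcal Lv,v). \tag{3}
$$
Here $\kappa^2-k^2=2i\tau\mu^2-\tau^2\mu$. In the interior the $O(\delta)$ term is real, so
$$
-\operatorname{Im}\Phi(v)=\operatorname{Im}(\omega^2)\|v\|^2+\operatorname{Im}(\mathcal Lv,v), \tag{4}
$$
$$
\|\dot v\|^2\lesssim\|Wv\|^2+|\Phi(v)|+|(\mathcal Lv,v)|. \tag{5}
$$

In the interior, $P=P_{-s}$ is self-adjoint and $\dot P\approx P\approx\lambda^2$ as forms. Differentiate $e^{-\beta s}\int_\Gamma\big(|\dot v|^2-\bar v(P-k^2)v\big)$ in $s$ and integrate. This gives the Rellich identity
$$
\begin{aligned}
\|v'\|_\Gamma^2-\langle Lv,v\rangle={}&\big(e^{-\beta s}(\dot P-\beta P+\beta k^2)v,v\big)+\beta(e^{-\beta s}\dot v,\dot v)\\
&+2\operatorname{Re}\big(e^{-\beta s}(\mathcal Lv+(\omega^2-k^2)v),\dot v\big).
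\end{aligned} \tag{6}
$$

**Lemma 3.** *Let $\delta$ and $c_0$ be small. In each of the following cases, $\Phi_*\ge c(\mathcal E(v)+\mathcal D(v)^2)-C\|W^{-1}\mathcal Lv\|^2$.*

| Side | Spectral support of $v$ | $\Phi_*$ |
|---|---|---|
| exterior | $L\le c_0\mu^2$ | $\operatorname{Im}\Phi(v)$ |
| exterior | $L\ge0$ | $-\operatorname{Re}\Phi(v)$ |
| interior | $L\ge0$ | $\operatorname{Re}\Phi(v)$ |

*Proof.* The Neumann realization of $-\partial_s^2+s$ on the half-line is strictly positive. Scaling each eigenfunction component gives $\mathcal A(v)\gtrsim\|\lambda^{2/3}v\|^2$. Therefore $\mathcal E(v)\lesssim\mathcal A(v)+(|L|v,v)$.

In all three cases the term containing $\omega^2-k^2$ in (3) contributes nonnegatively to $\Phi_*$. So (3) gives
$$
\Phi_*\ge c\big(\mathcal A(v)+(|L|v,v)\big)-Cc_0\mu^2\|v\|^2-\|W^{-1}\mathcal Lv\|\,\|Wv\| .
$$
This proves the bound for $\mathcal E(v)$.

Next, $\|W^{1/2}v\|_\Gamma^2\le2\|Wv\|\|\dot v\|\le\mathcal E(v)$. For smooth $f$, the function $z=e^{-sW}f$ satisfies $\mathcal E(z)\lesssim\|W^{1/2}f\|_\Gamma^2$ by (1). Integrating $(\mathcal Lv,z)$ by parts gives
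$$
|\langle v',f\rangle|\lesssim\big(\mathcal E(v)^{1/2}+\|W^{-1}\mathcal Lv\|\big)\|W^{1/2}f\|_\Gamma .
$$
This bounds $\|W^{-1/2}v'\|_\Gamma$. ∎

**Lemma 4.** *In all cases, $\|g\rho^{1/2}\Theta V\|+\|sg\rho^{1/2}\Theta^3W^{-2}V\|\lesssim M_U$.*

*Proof.* The operators $(P_r-P_0)/s$ are bounded in $\Psi^2$. For a symbol $b$ of size $m$, Lemma 1 therefore gives
$$
\mathcal L(bV)=O(m)V+s\,O(m\Theta^3W^{-2})V+bF_0 . \tag{7}
$$
Put $X=\|g\Theta V\|$ and $X'=\|sg\Theta^3W^{-2}V\|$.

*Step 1: $X'\lesssim X+M_U$.* Let $v=g\Theta^2W^{-2}V$, so that $X'=\|s\Theta v\|$. We have $\operatorname{Re}(-\ddot v,sv)\ge-\frac12\|v\|_\Gamma^2$. Hence the real part of $(\nu^2\mathcal Lv,sv)$ gives
$$
\|s\lambda v\|^2\lesssim\|v\|_\Gamma^2+\big(\|\Theta^{-1}\mathcal Lv\|+X\big)X' .
$$
By (1), (7) and Lemma 2, $\|v\|_\Gamma\lesssim M_U$ and $\|\Theta^{-1}\mathcal Lv\|\lesssim X+k^{-1/3}X'+M_U$. Also $\Theta\lesssim\lambda+W^2/\Theta$, so $X'\lesssim\|s\lambda v\|+X$. The claim follows by absorption. Consequently,
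$$
\|gm^{-1}\mathcal L(bV)\|\lesssim X+M_U . \tag{8}
$$

*Step 2: $X\lesssim M_U$.* For bounded $b$ we have $|\Phi(bgV)|\lesssim\mu^{-1}M_U^2$.

In the exterior, apply Lemma 3 to $\chi_0gV$ and $\chi_1gV$. With (1) and (8), this gives
$$
X^2\lesssim\mu\|WgV\|^2\lesssim M_U^2+\mu^{-1}(X+M_U)^2 .
$$

In the interior with $\omega=\kappa$, let $v=gV$. By (4) and the real part of (3), both $\mu^2\|v\|^2$ and $\|\lambda v\|^2-k^2\|v\|^2$ are at most $C(|\Phi(v)|+|(\mathcal Lv,v)|)$. Since $k^2=\mu^3$, we obtain
$$
X^2\lesssim M_U^2+\mu k^{-1}(X+M_U)X .
$$

In the lossless case, apply (6) to $v=gV$, with a fixed $\beta>0$ such that $\dot P\ge2\beta P$. This gives $X\le C(M_U+\|\mathcal Lv\|)$. Since $|\partial_\lambda g|\lesssim g/\Theta$, Lemma 1 gives
$$
\|\mathcal Lv\|\le C(\delta+k^{-1})X+\|F_0\|.
$$
These two constants $C$ do not depend on $\delta$, so we can choose $\delta$ small.

In all three cases absorption proves the claim.

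*Step 3.* The lemma is now proved on $\lambda\le3k$, where $\rho\approx1$. Let $v=\chi_2g\Theta^{1/2}V$. Then $|\Phi(v)|\lesssim M_U^2$, and $\|W^{-1}\mathcal Lv\|\lesssim M_U$ by (8). Lemma 3 gives $\|Wv\|\lesssim M_U$. This covers $\lambda\ge3k$, where $W\approx\Theta$. ∎

## 4. A form that separates exterior and interior Cauchy data

Let $\operatorname{curl}E=i\omega H$ and $\operatorname{curl}H=-i\omega E$, where $E,H$ are interior or outgoing, and smooth up to $\Gamma$. The *Cauchy data* are $e=n\times E$ and $h=H_{\tan}$.

For a tangential field $a$, put $a_1=\lambda^{-1}\operatorname{div}_\Gamma a$ and $a_2=\lambda^{-1}\operatorname{div}_\Gamma(n\times a)$. Since $\Gamma$ is a topological sphere,
$$
a=-\nabla_\Gamma\lambda^{-1}a_1+n\times\nabla_\Gamma\lambda^{-1}a_2,\qquad \|a\|_\Gamma^2=\|a_1\|_\Gamma^2+\|a_2\|_\Gamma^2 . \tag{9}
$$
For $U=E$ or $U=H$, the equation $\operatorname{div}U=0$ reads
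$$
\partial_r(J\,n\cdot U)=-\operatorname{div}_\Gamma\big(J(I+rA)^{-1}U_{\tan}\big). \tag{10}
$$
Define two scalar potentials on the collar:
$$
\phi_1=-i\omega\,\vartheta\lambda^{-1}(J\,n\cdot H),\qquad \phi_2=i\omega\,\vartheta\lambda^{-1}(J\,n\cdot E).
$$
By (10) and the identity $\operatorname{div}_\Gamma(n\times U)=-n\cdot\operatorname{curl}U$, at $s=0$ we have
$$
(\phi_1,\phi_1')=(e_1,i\omega h_1),\qquad(\phi_2,\phi_2')=(h_2,i\omega e_2). \tag{11}
$$

The two potentials need opposite weights in order to recover the $L^2$ norm of $e$. The parameter $\epsilon$ will make the coupling between them small.

Choose smooth nondecreasing functions $f_0,f_1$ such that:

- $f_0(t)=t$ for $t\le\frac12$, and $f_0(t)=1$ for $t\ge1$;
- $f_1(t)=1$ for $t\le2$, and $f_1(t)=t$ for $t\ge3$.

Set
$$
w=f_0(W/\epsilon k)\,f_1(\lambda/k),\qquad \gamma_1=-\tfrac12,\quad\gamma_2=\tfrac12,\qquad m_j=w^{\gamma_j}.
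$$
Then $m_j$ is a symbol of its own size and $w\approx\rho\min(1,W/\epsilon k)$. In particular,
$$
W/k\lesssim w\lesssim\min(\rho,W/\epsilon k),\qquad m_j\lesssim(\epsilon k^{1/3})^{1/2}\rho^{\gamma_j}. \tag{12}
$$
Define
$$
\|e\|_{\mathsf e}^2=\|m_1W^{1/2}e_1\|_\Gamma^2+k^2\|m_2W^{-1/2}e_2\|_\Gamma^2,
$$
$$
\|h\|_{\mathsf h}^2=k^2\|m_1W^{-1/2}h_1\|_\Gamma^2+\|m_2W^{1/2}h_2\|_\Gamma^2,
$$
and put $\mathcal N^2=\|e\|_{\mathsf e}^2+\|h\|_{\mathsf h}^2$ and $M=k^{1/2}\mathcal N$.

**Lemma 5.** *Let $b$ be a symbol of size $m$. In the lossless case, assume that $b$ is supported in $\lambda\ge(1-c_1)k$. Then, for $j=1,2$,*
$$
\|\rho^{\gamma_j}m^{-1}\mathcal L(b\phi_j)\|\lesssim M .
$$

*Proof.* We first bound the Helmholtz data of $E$ and $H$. By (12),
$$
\|\rho^{-1}We_1\|_\Gamma+k\|\rho^{-1}h_1\|_\Gamma+\|Wh_2\|_\Gamma+k\|e_2\|_\Gamma\lesssim M. \tag{13}
$$
On $\Gamma$ we have $E_n=\lambda h_2/(i\omega)$ and
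$$
n\cdot\partial_nE=\lambda e_2-(\operatorname{tr}A)E_n,\qquad(\partial_nE)_{\tan}=\nabla_\Gamma E_n-i\omega\,n\times h-AE_{\tan}.
$$
By (9),
$$
\nabla_\Gamma E_n-i\omega\,n\times h=\nabla_\Gamma\lambda^{-1}\frac{\lambda^2-\omega^2}{i\omega}h_2+i\omega\,n\times\nabla_\Gamma\lambda^{-1}h_1 .
$$
Thus $E$ is a sum of operators bounded in $\Psi^0$ applied to $e_1$, $e_2$ and $k^{-1}\lambda h_2$. Likewise $\partial_nE$ is a sum of such operators applied to $E$, $\lambda e_2$, $kh_1$ and $k^{-1}(\lambda^2-\omega^2)h_2$. The same statements hold for $H$ after exchanging $e_1\leftrightarrow h_2$ and $e_2\leftrightarrow h_1$. Lemma 1 and (13) now give
$$
M_H\lesssim M\ \text{ with }g=\rho^{-2},\qquad M_E\lesssim M\ \text{ with }g=\rho^{-1}.
$$
Take $U=H$ for $j=1$ and $U=E$ for $j=2$. Lemma 4 becomes
$$
k\|\rho^{\gamma_j}V\|+k\|s\rho^{\gamma_j}\Theta^2W^{-2}V\|\lesssim M. \tag{14}
$$

Next apply $\mathcal L$ to $J\,n\cdot U=(J^{1/2}n)\cdot(J^{1/2}U)$ and use the Leibniz rule. The only normal derivative of $U$ that remains is $n\cdot\partial_rU$, and (10) eliminates it. The result is a first-order tangential differential operator, independent of $k$, applied to $U$. Since $[P_r,\lambda^{-1}]\in\Psi^0$, we obtain
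$$
\phi_j=k\Psi^{-1}V,\qquad\mathcal L\phi_j=k\Psi^0V+\text{terms containing derivatives of }\vartheta.
$$
By Lemma 2, the last terms are negligible on the support of $b$. Lemma 1 gives, up to these terms,
$$
\mathcal L(b\phi_j)=O(km)V+s\,O(km\Theta^2W^{-2})V .
$$
Now apply (14). ∎

Define
$$
Q(u,u')=\operatorname{Im}\langle\chi_0u',\chi_0u\rangle-\operatorname{Re}\langle\chi_1u',\chi_1u\rangle,
$$
$$
\mathcal Q(e,h)=Q(m_1e_1,ikm_1h_1)+Q(m_2h_2,ikm_2e_2).
$$
The form $\mathcal Q$ is real-bilinear, and $|\mathcal Q(e,h)|\le\|e\|_{\mathsf e}\|h\|_{\mathsf h}$.

**Proposition 6.** *There are $c,C>0$, independent of $\epsilon$, such that for small $\epsilon$ and $k\ge k_0(\epsilon)$:*

*(i) $\mathcal Q(e,h)\ge c\mathcal N^2$ for exterior Cauchy data at $\omega=k$ or $\omega=\kappa$;*

*(ii) $\mathcal Q(e,h)\le-c\mathcal N^2$ for interior Cauchy data at $\omega=\kappa$;*

*(iii) $\mathcal Q(e,h)\le C\epsilon^{1/2}\mathcal N^2$ for interior Cauchy data at $\omega=k$.*

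*Proof.* Put $v_{lj}=\chi_lm_j\phi_j$ for $l=0,1$, and $\eta=\epsilon^{1/2}\mathcal N$. By (11) and $\kappa/k=1+O(k^{-2/3})$,
$$
\mathcal Q(e,h)=\sum_j\big(\operatorname{Im}\Phi(v_{0j})-\operatorname{Re}\Phi(v_{1j})\big)+O(\eta^2),\qquad\sum_{l,j}\mathcal D(v_{lj})^2\approx\mathcal N^2 .
$$
Lemma 5 and (12) give
$$
\|W^a\mathcal L(W^{-a}v_{lj})\|\lesssim\mu\eta\qquad(a=0,\tfrac12,1), \tag{15}
$$
except when $l=0$ in the lossless case. In particular $\|W^{-1}\mathcal Lv_{lj}\|\lesssim\eta$.

Lemma 3 now proves (i). In the interior it gives
$$
\operatorname{Re}\Phi(v_{1j})\ge c\,\mathcal D(v_{1j})^2-C\eta^2,\qquad\|Wv_{1j}\|\lesssim\mathcal N . \tag{16}
$$
It remains to treat $v_{0j}$ in the interior.

*Proof of (ii).* Write $v=v_{0j}$, $\mathcal D=\mathcal D(v)$, $x=\mu\|v\|$ and $y=\mu\|W^{-1}\dot v\|$. Apply (4) to $v$ and (5) to $W^{-1}v$. With (15), these give
$$
-\operatorname{Im}\Phi(v)\ge2\tau x^2-C\eta x,\qquad y^2\lesssim x^2+\mathcal D^2+\eta x .
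$$
Apply (6) with $\beta=0$ to $z=W^{-1/2}v$. Since $k^2\|z\|^2\le x^2$, we obtain
$$
\|z'\|_\Gamma^2-\langle Lz,z\rangle\lesssim x^2+(x+\eta)y .
$$
Also $\mu^2\|z\|_\Gamma^2\le2xy$, and $W^2\le-L+C\mu^2$ on the support of $\chi_0$. Hence $\mathcal D^2\lesssim x^2+(x+\eta)y$.

Inserting the bound for $y$ gives $\mathcal D\lesssim x+\eta$. Therefore $-\operatorname{Im}\Phi(v)\ge c\mathcal D^2-C\eta^2$. Together with (16), this proves (ii).

*Proof of (iii).* By (11) and Poynting's theorem,
$$
\sum_j\operatorname{Im}\Phi(\phi_j)=k\operatorname{Re}\langle e,h\rangle=0 .
$$
Choose smooth real functions $\psi,\tilde\psi$ of $W/\epsilon k$ with $\psi^2+\tilde\psi^2=1$, such that $\psi=1$ for $W\le\epsilon k$ and $\psi=0$ for $W\ge2\epsilon k$. For small $\epsilon$, $\psi$ is supported in $|\lambda-k|\le c_1k$. Since $m_j=1$ on the support of $\tilde\psi\chi_0$,
$$
\chi_0^2m_j^2=1+(\psi\chi_0m_j)^2-\psi^2-(\tilde\psi\chi_1)^2 .
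$$
By (4) and (16), it therefore suffices to prove
$$
|(\mathcal L(b\phi_j),b\phi_j)|\lesssim\epsilon^{1/2}\mathcal N^2\qquad\text{for }b=\psi\chi_0m_j,\ \psi,\ \tilde\psi\chi_1 . \tag{17}
$$

On the support of $\tilde\psi\chi_1$ we have $\rho^{-\gamma_j}\le\rho^{\gamma_j+1}\lesssim m_jW/\epsilon k$. For this $b$, Lemma 5 and (16) bound the left side of (17) by $CM\mathcal N/\epsilon k$. This suffices because $k\ge\epsilon^{-3}$.

For the other two symbols, set $m=m_j(\epsilon k/W)^{1/2}$ and $v=\psi m\phi_j$. On the support of $\psi$ we have $m\approx\epsilon k/W$ if $j=1$, and $m\approx1$ if $j=2$. In both cases,
$$
1+m_j^2\lesssim m\lesssim\epsilon k/W. \tag{18}
$$
The definition of $m$ also gives $\|Wv\|_\Gamma^2+\|v'\|_\Gamma^2\lesssim\epsilon M^2$.

Now put $x=k\|v\|$ and $y=k\|W^{-1}\dot v\|$. Apply (6) with $\beta=0$ to $v$, and (5) to $W^{-1}v$. Using Lemma 5, (18) and $W^3\ge k^2$, we get
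$$
x^2\lesssim\epsilon M^2+M\|m\dot v\|\lesssim\epsilon M^2+\epsilon My,
$$
$$
y^2\lesssim x^2+\epsilon M^2+k^2M\|mW^{-2}v\|\lesssim x^2+\epsilon M^2+\epsilon Mx .
$$
Hence $x\lesssim\epsilon^{1/2}M$. By Lemma 5 and (18), the left side of (17) for these two symbols is at most
$$
CM\|v\|\lesssim\epsilon^{1/2}M^2/k=\epsilon^{1/2}\mathcal N^2.\qquad∎
$$

## 5. Proofs of Theorems 1 and 3

The field generated at wavenumber $\omega$ by smooth tangential densities $(a,b)$ is
$$
E=\operatorname{curl}\mathcal S_\omega a+\tfrac i\omega\operatorname{curl}\operatorname{curl}\mathcal S_\omega b,\qquad H=(i\omega)^{-1}\operatorname{curl}E .
$$
Its exterior ($+$) and interior ($-$) Cauchy data satisfy
$$
e^+=(\tfrac12I-K_\omega)a+T_\omega b,\qquad e^+-e^-=a,\qquad h^+-h^-=-n\times b .
$$

### Step 1: the regularizers are accretive

Call a linear map $Z$ on smooth tangential fields *accretive* if
$$
\mathcal Q(a,Za)\ge c\big(\|a\|_{\mathsf e}^2+\|Za\|_{\mathsf h}^2\big).
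$$
This implies $\|Za\|_{\mathsf h}\approx\|a\|_{\mathsf e}$. Convex combinations of accretive maps are accretive.

The exterior admittance $Y:e\mapsto h$ at wavenumber $k$ is accretive by Proposition 6(i). We claim that $Z=-n\times R$ is accretive too.

Suppose first that $R=-2T_\kappa$. The field generated by $(a,0)$ at wavenumber $\kappa$ has $h^+=h^-=\frac12Za$. Hence
$$
\mathcal Q(a,Za)=2\mathcal Q(e^+,h^+)-2\mathcal Q(e^-,h^-).
$$
Parts (i) and (ii) of Proposition 6 prove the claim. They also give $\|e^\pm\|_{\mathsf e}\lesssim\|a\|_{\mathsf e}$.

Suppose next that $R=-2T^{\rm ps}_\kappa$, and denote $Z$ by $Z^{\rm ps}$. With $\sigma=(\lambda^2-\kappa^2)^{1/2}$, the relation $h=Z^{\rm ps}e$ reads
$$
i\kappa h_1=-\sigma e_1,\qquad i\kappa e_2=-\sigma h_2 . \tag{19}
$$
We have $\sigma^2=L+\tau^2\mu-2i\tau\mu^2$. So $|\sigma|\approx W$, with $-\operatorname{Im}\sigma\gtrsim W$ on the support of $\chi_0$ and $\operatorname{Re}\sigma\gtrsim W$ on the support of $\chi_1$. Thus $Q(u,-\sigma u)\gtrsim\|W^{1/2}u\|_\Gamma^2$. Since $k/\kappa\to1$, the claim follows.

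### Step 2: an interior impedance estimate

Let $Z_\theta=\theta Y+(1-\theta)Z$ for $0\le\theta\le1$. Let $(e,h)$ be interior Cauchy data at wavenumber $k$, and put $f=h-Z_\theta e$. By Proposition 6(iii),
$$
c\|e\|_{\mathsf e}^2\le\mathcal Q(e,h)-\mathcal Q(e,f)\le C\epsilon^{1/2}\big(\|e\|_{\mathsf e}^2+\|f\|_{\mathsf h}^2\big)+\|e\|_{\mathsf e}\|f\|_{\mathsf h}.
$$
**We now fix $\epsilon$ small.** Uniformly in $\theta$ and $k$, we obtain
$$
\|e\|_{\mathsf e}\lesssim\|h-Z_\theta e\|_{\mathsf h}. \tag{20}
$$
By (12), we now also have $\|e\|_{\mathsf e}\approx k^{1/2}\|e\|_\Gamma$.

### Step 3: proof of Theorem 1(a)

For smooth $a$, consider the field generated by $(a,Ra)$ at wavenumber $k$. Its Cauchy data satisfy
$$
e^+=B_ka,\qquad e^-=e^+-a,\qquad h^-=Ye^+-Za .
$$
Thus $h^--Ye^-=(Y-Z)a$. By (20), $\|e^-\|_{\mathsf e}\lesssim\|a\|_{\mathsf e}$. This proves $\|B_k\|\le C$.

Next let $f=(B_k+t)a$ with $t\ge0$, and take $\theta=t/(1+t)$. Then
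$$
e^-=f-(1+t)a,\qquad h^--Z_\theta e^-=(Y-Z_\theta)f .
$$
By (20), $(1+t)\|a\|_\Gamma\lesssim\|f\|_\Gamma$. By density this holds for all $a\in L^2$. Since $B_k+t$ is invertible for large $t$, the method of continuity gives invertibility for all $t\ge0$.

### Step 4: proof of Theorem 1(b)

Let $B$ be any operator satisfying (a) with a constant $C\ge1$. Consider the compact set
$$
\mathcal K=\{z:\ |z|\le C+1,\ \operatorname{dist}(z,(-\infty,0])\ge1/(2C)\}.
$$
Neumann series show that the spectrum of $B$ lies in the interior of $\mathcal K$, and that $\|(z-B)^{-1}\|\le2C$ on $\partial\mathcal K$.

The complement of $\mathcal K$ is connected and contains $0$. By Runge's theorem, $1/z$ is a uniform limit of polynomials $q$ on $\mathcal K$. Put $p(z)=1-zq(z)$. Cauchy's formula gives
$$
\|p(B)\|\le\frac C\pi\,|\partial\mathcal K|\,\max_{\mathcal K}|p|.
$$
This is at most $\frac12$ for a suitable $q$ depending only on $C$.

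### Step 5: proof of Theorem 1(c)

Let $\Pi=1_{\lambda\ge3k}$, acting on tangential fields through their components $a_1,a_2$. We first show that exterior ($+$) and interior ($-$) Cauchy data, at either wavenumber, satisfy
$$
\|\Pi(h^\pm\mp Z^{\rm ps}e^\pm)\|_{\mathsf h}\lesssim k^{-1/2}\mathcal N. \tag{21}
$$

Let $v=\chi_2m_j\phi_j$. Lemmas 5 and 3 give $\|\mathcal Lv\|\lesssim M$ and $\|Wv\|\lesssim\mathcal N$. On the range of $\Pi$, put $\sigma_\omega=(\lambda^2-\omega^2)^{1/2}$ and $\zeta=\pm\nu\sigma_\omega$. Then $\operatorname{Re}\zeta\gtrsim W$, and integration by parts gives
$$
\Pi(\dot v+\zeta v)|_{s=0}=\nu^2\int_0^\delta e^{-s\zeta}\,\Pi\big(\mathcal Lv-(P_r-P_0)v\big)\,ds .
$$
By Cauchy–Schwarz in $s$,
$$
\|W^{-1/2}\Pi(v'\pm\sigma_\omega v)\|_\Gamma\lesssim k^{-1}\|\mathcal Lv\|+\|v\|\lesssim k^{-1/2}\mathcal N .
$$
On this range $\sigma_k/\sigma_\kappa=1+O(k^{-2/3})$. So (11) and (19) yield (21).

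Apply (21) to the field of Step 1. This shows that, for both choices of $R$,
$$
\Pi Za=\Pi Z^{\rm ps}a+O(k^{-1/2}\|a\|_{\mathsf e})
$$
in the norm $\|\cdot\|_{\mathsf h}$. Apply it next to the field of Step 3, for which $Za=h^+-h^-$. This gives $\Pi Za=\Pi Z^{\rm ps}(a+2e^-)$, with an error of the same size. Since $e^-=(B_k-I)a$, subtraction gives
$$
\|\Pi(B_k-I)\|\lesssim k^{-1/2}.
$$

Put $\tilde B=I+\mathsf P(B_k-I)$. Since $\|(I-\Pi)u\|_{H^1}\lesssim k\|u\|_{L^2}$,
$$
\|\tilde B-B_k\|=\|(I-\mathsf P)(B_k-I)\|\lesssim\ell k+k^{-1/2}.
$$
When this is small, $\tilde B$ satisfies (a) with twice the constant. We choose $p$ in Step 4 for that constant. The operator $\tilde B$ preserves $\mathcal V$ and restricts to $\mathsf PB_k|_{\mathcal V}$. Finally, $\tilde B(a-a_{\mathcal V})=a-\mathsf Pa$. This proves (c). ∎

### Proof of Theorem 3

For a scalar solution $U$, use the single potential $\phi=V$ and the weight $m=w^\gamma$.

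- For the Dirichlet problem, take $(e,h)=(U,\partial_nU)$ and $\gamma=-\frac12$.
- For the Neumann problem, take $(e,h)=(\partial_nU,U)$ and $\gamma=\frac12$.

Measure $U$ by $\|mW^{1/2}U\|_\Gamma$ and $\partial_nU$ by $\|mW^{-1/2}\partial_nU\|_\Gamma$. Put $\mathcal Q=Q(mU,m\partial_nU)$. For fixed $\epsilon$, the norm of $e$ is again equivalent to a scalar multiple of its $L^2$ norm.

With $g=\rho^{\gamma-1/2}$, (12) gives $M_U\lesssim M$. Lemma 5 then follows directly from (7) and Lemmas 2 and 4. At $s=0$ we have $\phi'=\partial_nU+\frac12(\operatorname{tr}A)U$, and the extra term changes $\mathcal Q$ by $O(\mu^{-1})\mathcal N^2$. In the lossless case $\operatorname{Im}\Phi(\phi)=0$ by Green's identity. These are all the inputs to the proof of Proposition 6, which therefore holds.

For Steps 1–5, use the combination of double- and single-layer potentials with prescribed jumps of $e$ and $h$. Jumps $(a,0)$ at wavenumber $\kappa$ give $2h^\pm=2N_\kappa a$ for the Dirichlet problem and $2h^\pm=-2S_\kappa a$ for the Neumann problem. The relation (19) becomes $\partial_nU=-\sigma U$. Jumps $(a,Za)$ at wavenumber $k$ give the stated operator as the map $a\mapsto e^+$. The five steps now apply without change. ∎

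## 6. Proof of Theorem 2

We construct approximate eigenvectors of $B_k$ with large eigenvalues. Their fields are evanescent, so the rest of the obstacle plays no role.

Near the point of zero Gauss curvature, write $\Omega=\{x_3<F(x_1,x_2)\}$. Choose the axes so that $F$, $\nabla F$, $F_{11}$ and $F_{12}$ vanish at $0$. Put $X=(k^{1/5}x_1,k^{3/5}x_2)$. Since $\nabla F=O(x_1^2+|x_2|)$, Taylor's formula shows that $k^{2/5}\nabla F$ is bounded, with all its $X$-derivatives, on bounded sets of $X$.

Let $t_1=(1,0,F_1)$, $t_2=(0,1,F_2)$ and $\mathcal J=(1+|\nabla F|^2)^{1/2}$. For any vector $u$,
$$
n\times u=\mathcal J^{-1}\big((u\cdot t_1)t_2-(u\cdot t_2)t_1\big). \tag{22}
$$
Fix $0<\alpha<1/15$ and let $k^{3/5+\alpha}\le\theta\le\mu=k^{2/3}$. In this section we set
$$
\xi=(k^2+\theta^2)^{1/2},\qquad\sigma_\omega=(\xi^2-\omega^2)^{1/2},\qquad\eta=k^{3/5}/\theta\in[k^{-1/15},k^{-\alpha}].
$$
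Thus $\sigma_k=\theta$ and $\operatorname{Re}\sigma_\kappa\approx|\sigma_\kappa|\approx\mu$.

Write $[c]$ for any function on $\Gamma$ of the form $c\,e^{i\xi x_1}a_k(X)+O_{C^\infty}(k^{-\infty})$, with $a_k$ bounded in $C_c^\infty(\mathbb R^2)$. Layer and volume potentials satisfy bounds polynomial in $k$ on piecewise smooth functions, so they preserve such remainders.

**Lemma 7.** *Let $f=[1]$, $u=\mathcal S_\omega f$ and $\sigma=\sigma_\omega$. The exterior traces satisfy*
$$
u=\frac f{2\sigma}+[\eta/|\sigma|],\qquad\partial_{x_1}u=i\xi u+[k^{-2/5}],\qquad\partial_{x_2}u=[\eta],\qquad\partial_{x_3}u=-\frac f2+[\eta].
$$

*Proof.* Put $t=|\sigma|(x_3-F)$ and $\hat\sigma=\sigma/|\sigma|$. After conjugation by $e^{i\xi x_1}$, the three Cartesian derivatives become
$$
i\xi+k^{1/5}\partial_{X_1}-|\sigma|F_1\partial_t,\qquad k^{3/5}\partial_{X_2}-|\sigma|F_2\partial_t,\qquad|\sigma|\partial_t .
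$$
Hence $\Delta+\omega^2$ becomes $|\sigma|^2(\partial_t^2-\hat\sigma^2+\eta D)$. Here $D$ is a differential operator in $(X,t)$ whose coefficients are bounded in $C^\infty$ and independent of $t$.

For $f=e^{i\xi x_1}a_k(X)$, start from $u_0=(2\mathcal J)^{-1}a_ke^{-\hat\sigma|t|}$. For $l\ge1$, let $u_l$ be the decaying solution of
$$
(\partial_t^2-\hat\sigma^2)u_l=-Du_{l-1}\qquad(t\ne0)
$$
that is $C^1$ across $t=0$. On each side, $u_l$ is $e^{-\hat\sigma|t|}$ times a polynomial in $t$, with coefficients bounded in $C_c^\infty$.

Take an asymptotic sum of $\sigma^{-1}e^{i\xi x_1}\sum_l\eta^lu_l$, and cut it off at a small fixed distance from $\Gamma$. It has the same jumps as $\mathcal S_\omega f$. Off $\Gamma$ it solves the Helmholtz equation up to a piecewise smooth $O(k^{-\infty})$ error. So it differs from $u$ by the volume potential of that error. The stated formulas follow by differentiating the sum. ∎

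Let $(f_1,f_2)$ denote the tangential field $f_1t_1+k^{-1/3}f_2t_2$. Error terms below refer to these two components.

**Lemma 8.** *If $f_1,f_2=[1]$, then*
$$
B_k(f_1,f_2)=\Big(\big(\tfrac12+\tfrac{\sigma_\kappa}{2\theta}\big)f_1,\ \big(\tfrac12+\tfrac\theta{2\sigma_\kappa}\big)f_2\Big)+[\eta\mu/\theta].
$$

*Proof.* Let $a=(f_1,f_2)$ and $\sigma=\sigma_\omega$. The Cartesian components of $u=\mathcal S_\omega a$ are $\mathcal S_\omega f_1$, $k^{-1/3}\mathcal S_\omega f_2$ and $k^{-2/5}\mathcal S_\omega[1]$. Note that $k^{-2/5}\le k^{-1/3}\eta$. Lemma 7 gives
$$
t_1\cdot\operatorname{curl}u=k^{-1/3}\big(\tfrac12f_2+[\eta]\big),\qquad t_2\cdot\operatorname{curl}u=-\tfrac12f_1+[\eta].
$$
By (22), $(\frac12I-K_k)a=\frac12a+[\eta]$.

Lemma 7 also gives $\operatorname{div}u=i\xi S_\omega f_1+[k^{-1/3}\eta]$ on $\Gamma$. Put $b=\omega^2u+\nabla\operatorname{div}u$. Differentiating along $\Gamma$, we find
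$$
b\cdot t_1=-\frac\sigma2f_1+[\mu\eta],\qquad b\cdot t_2=\frac{\omega^2k^{-1/3}}{2\sigma}\big(f_2+[\eta]\big).
$$
Since $T_\omega a=\frac i\omega n\times b$, formula (22) yields
$$
T_\omega(f_1,f_2)=-\frac i2\Big(\frac\mu{\sigma}f_2,\ \frac{\sigma}\mu f_1\Big)+[\eta\mu/|\sigma|]. \tag{23}
$$

We check that $T_\kappa^{\rm ps}$ also satisfies (23). We have $\operatorname{div}_\Gamma a=i\xi f_1+[k^{4/15}]$, and therefore
$$
\frac i\kappa\,n\times(\kappa^2a+\nabla_\Gamma\operatorname{div}_\Gamma a)=-i\big(\mu f_2,\ \mu^{-1}\sigma_\kappa^2f_1\big)+[\mu k^{-1/15}].
$$
The metric is the identity plus $k^{-4/5}$ times a function bounded in $C^\infty(X)$. So the scalar second-order part of $\vec L=-\vec\Delta_\Gamma-\xi^2$, together with $-\xi^2$, maps $[1]$ to $[k^{6/5}]$. The lower-order terms contribute $[k^{4/5+1/3}]$ in our components, which is smaller. Thus $\vec L^N$ maps $[1]$ to $[k^{6N/5}]$.

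For real $x$ we have $|x+\sigma_\kappa^2|\gtrsim\mu^2$. So the $N$-term Taylor expansion of $(x+\sigma_\kappa^2)^{-1/2}$ at $0$ has remainder $O(\mu^{-1-2N}|x|^N)$. Since $k^{6/5}\mu^{-2}=k^{-2/15}$, the spectral theorem gives
$$
(\vec L+\sigma_\kappa^2)^{-1/2}f=\sigma_\kappa^{-1}\big(f+[k^{-2/15}]\big)
$$
for tangential fields $f$ with components $[1]$. This proves (23) for $T^{\rm ps}_\kappa$.

Composing (23) at $\kappa$ and at $k$ proves the lemma. ∎

**Proof of Theorem 2(a).** We may assume $\alpha<1/15$. Take $a=(e^{i\xi x_1}a_0(X),0)$, with a fixed nonzero $a_0\in C_c^\infty$. With $\theta=k^{3/5+\alpha}$, Lemma 8 gives
$$
\|B_ka\|_\Gamma\gtrsim(\mu/\theta)\|a\|_\Gamma=k^{1/15-\alpha}\|a\|_\Gamma.
$$
With $\theta=\mu$ it gives $\|B_ka\|_\Gamma\lesssim\|a\|_\Gamma$. These two bounds prove (a).

**Proof of Theorem 2(b).** Take $\theta=\beta\mu$ with $\beta\in(0,1]$ fixed. Let $a$ be as above, normalized in $L^2$. Iterating Lemma 8 gives, for each fixed $j$,
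$$
\|B_k^ja-z(\beta)^ja\|_\Gamma\to0,\qquad z(\beta)=\tfrac12+\tfrac12(1-2i\tau/\beta^2)^{1/2}.
$$
Note that $|z(\beta)|\to\infty$ as $\beta\to0$.

Fix $\gamma\in(0,1)$ and an integer $m>N$. Choose $\beta_1,\dots,\beta_m$ so that the points $z_i=z(\beta_i)$ satisfy $|z_{i+1}|>2|z_i|/\gamma$. Choose amplitudes with disjoint supports. The corresponding fields $a^{(1)},\dots,a^{(m)}$ are then orthonormal. Let $f$ be their sum.

On polynomials of degree at most $N$, the expression $(\sum_i|p(z_i)|^2)^{1/2}$ is a norm. Therefore, uniformly in such $p$,
$$
\|p(B_k)f\|_\Gamma^2=(1+o(1))\sum_i|p(z_i)|^2 .
$$
If $p(0)=1$, then $p$ is a product of at most $N$ factors $1-z/\zeta$. Such a factor has modulus at least $1-\gamma$ unless $\gamma|\zeta|<|z|<2|\zeta|$. That annulus contains at most one of the $z_i$. So $|p(z_i)|\ge(1-\gamma)^N$ for at least $m-N$ indices, and
$$
\|p(B_k)f\|_\Gamma^2\ge(1-o(1))\,(1-N/m)\,(1-\gamma)^{2N}\,\|f\|_\Gamma^2 .
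$$
Taking $m$ large and $\gamma$ small proves (b). ∎

## References

1. X. Antoine, M. Darbas, Generalized combined field integral equations for the iterative solution of the three-dimensional Helmholtz equation, *ESAIM: M2AN* 41 (2007).
2. D. Baskin, E. A. Spence, J. Wunsch, Sharp high-frequency estimates for the Helmholtz equation and applications to boundary integral equations, arXiv:1504.01037.
3. Y. Boubendir, C. Turc, Well-conditioned boundary integral equation formulations for the solution of high-frequency electromagnetic scattering problems, arXiv:1310.1406.
4. S. N. Chandler-Wilde, I. G. Graham, S. Langdon, E. A. Spence, Numerical-asymptotic boundary integral methods in high-frequency acoustic scattering, *Acta Numerica* 21 (2012).
5. S. Ciciriello, V. Giunzioni, A. Dély, A. Merlini, S. B. Adrian, F. P. Andriulli, High-frequency preconditioners for electromagnetic integral equations based on Helmholtz regularizations, arXiv:2606.07427.
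6. D. Colton, R. Kress, *Inverse Acoustic and Electromagnetic Scattering Theory*, Springer.
7. M. Darbas, Generalized combined field integral equations for the iterative solution of the three-dimensional Maxwell equations, *Appl. Math. Lett.* 19 (2006).
8. J. Galkowski, Distribution of resonances in scattering by thin barriers, arXiv:1404.3709.
9. J. Galkowski, P. Marchand, E. A. Spence, High-frequency estimates on boundary integral operators for the Helmholtz exterior Neumann problem, arXiv:2109.06017.
10. J. Galkowski, E. H. Müller, E. A. Spence, Wavenumber-explicit analysis for the Helmholtz $h$-BEM: error estimates and iteration counts for the Dirichlet problem, arXiv:1608.01035.
11. J. Galkowski, M. Rachh, E. A. Spence, Helmholtz boundary integral methods and the pollution effect, arXiv:2507.22797.
12. J. Galkowski, E. A. Spence, Does the Helmholtz boundary element method suffer from the pollution effect?, arXiv:2201.09721.
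13. T. Hargé, G. Lebeau, Diffraction par un convexe, *Invent. Math.* 118 (1994).
14. L. Hörmander, Oscillatory integrals and multipliers on $FL^p$, *Ark. Mat.* 11 (1973).
15. R. B. Melrose, M. E. Taylor, Near peak scattering and the corrected Kirchhoff approximation for a convex obstacle, *Adv. Math.* 55 (1985).
16. N. M. Nachtigal, S. C. Reddy, L. N. Trefethen, How fast are nonsymmetric matrix iterations?, *SIAM J. Matrix Anal. Appl.* 13 (1992).
17. J.-C. Nédélec, *Acoustic and Electromagnetic Equations*, Springer, 2001.
18. J. Sjöstrand, M. Zworski, The complex scaling method for scattering by strictly convex obstacles, *Ark. Mat.* 33 (1995).
19. E. A. Spence, I. V. Kamotski, V. P. Smyshlyaev, Coercivity of combined boundary integral equations in high-frequency scattering, *Comm. Pure Appl. Math.* 68 (2015).
20. M. Zworski, *Semiclassical Analysis*, AMS, 2012.
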